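\documentclass{amsart}
\usepackage{amssymb}

\title{Free Exponentials as Relative Commutants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\stensor}{\mathbin{\overline{\otimes}}}
\newcommand{\Wstar}{\mathbf{W^*}}
\newcommand{\CC}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\renewcommand{\H}{\mathcal H}
\renewcommand{\L}{\mathcal L}
\renewcommand{\P}{\mathcal P}
\renewcommand{\S}{\mathcal S}

\begin{document}

\begin{abstract}
Kornell showed that any two $W^*$-algebras $\M$ and $\N$ have a free exponential $\M^{\ast\N}$, and that its normal states induce all unital normal completely positive maps $\M\to\N$. We give short proofs of both theorems in full generality. The free exponential is found as a relative commutant in a quotient of a free product, with no estimates of cardinality. The state is found from a dilation given by a formula with two terms.
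\end{abstract}
\maketitle

\section{Introduction}

Let $\Wstar$ be the category whose objects are $W^*$-algebras and whose morphisms are unital normal $*$-homomorphisms. Kornell \cite{Kornell} proposed to treat its opposite as a category of generalized sets, with the spatial tensor product $\stensor$ in the role of the Cartesian product. Two theorems support this proposal, and our purpose is to simplify their proofs. The first provides function spaces:

\begin{theorem}[Kornell]\label{Introduction.A}
Any two $W^*$-algebras $\M$ and $\N$ admit a $W^*$-algebra $\M^{\ast\N}$ and a morphism $\varepsilon:\M\to\M^{\ast\N}\stensor\N$ with the following property. For every $W^*$-algebra $\R$, the assignment $\rho\mapsto(\rho\stensor1)\circ\varepsilon$ is a bijection from the morphisms $\M^{\ast\N}\to\R$ to the morphisms $\M\to\R\stensor\N$. This property determines the pair $(\M^{\ast\N},\varepsilon)$ up to a unique isomorphism.
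\end{theorem}

In other words, $-\stensor\N$ has a left adjoint. The algebra $\M^{\ast\N}$ is called the \emph{free exponential}. The second theorem says that every quantum operation comes from a probability distribution on such a function space:

\begin{theorem}[Kornell]\label{Introduction.B}
Every unital normal completely positive map $\psi:\M\to\N$ between $W^*$-algebras is equal to $(\mu\stensor1)\circ\varepsilon$ for some normal state $\mu$ on $\M^{\ast\N}$.
\end{theorem}

The original proof of Theorem \ref{Introduction.A} finds, for each morphism $\M\to\R\stensor\N$, the least subalgebra of $\R$ that it requires, bounds the size of this subalgebra, and then sums over all morphisms within the bound \cite[Lemmas 5.4, 8.1, 8.2 and Theorem 9.1]{Kornell}. The only other proof known to me is Westerbaan's \cite[Section 4.3.3]{Westerbaan}. It applies the adjoint functor theorem, after verifying the preservation of products, the preservation of equalizers, and a solution set condition, which again rests on a cardinal bound. We need none of these steps. We represent $\N$ on a Hilbert space $\K$, and form the universal $W^*$-algebra generated by $\M$ and $\B(\K)$ in which $\M$ commutes with $\N'$. The relative commutant of $\B(\K)$ in this algebra is $\M^{\ast\N}$.

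The original proof of Theorem \ref{Introduction.B} lifts $\N'$ to the Stinespring space of $\psi$, shows that the lifting is normal, and identifies amplifications of the two representations of $\N'$ by a transfinite back-and-forth construction \cite[Lemmas 11.2, 11.3]{Kornell}. We do not lift $\N'$, and we do not construct a unitary. An isometry suffices, because formula \eqref{Dilation} below fills in the complement of its range, and the isometry comes from one application of Zorn's lemma.

Like the earlier proofs, ours use two classical results: Stinespring's theorem and the commutation theorem for tensor products. The latter enters the earlier proofs through the identity $(\S\stensor\B(\K))\cap(\B(\L)\stensor\N)=\S\stensor\N$. It cannot be avoided, since Theorem \ref{Introduction.A} implies it. The appendix explains this, and also proves it in full, so that no work is hidden in the citation.

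Several of the ideas are borrowed. Passing to the relative commutant of $M_n(\CC)$ in a free product is the known way to construct a left adjoint to $-\otimes M_n(\CC)$; see Bergman \cite{Bergman} for rings, and Brown \cite{Brown} and Phillips \cite{Phillips} for $C^*$-algebras. Kornell himself uses a free product with $\B(\K)$ to show that his cardinal bound is sharp \cite[Proposition 8.3]{Kornell}. Colimits in $\Wstar$ go back to Guichardet \cite{Guichardet}. The algebra $\Q$ and the partial isometries of Section \ref{States} are concrete forms of Paschke's dilation and of his orthonormal bases \cite{Paschke}; see also \cite{WW}. Letting an algebra act on a spare tensor factor is a familiar device in dilation theory; compare \cite{Sauvageot}. The proof in the appendix is that of Rieffel and Van Daele \cite{RvD}. The contribution of this paper is the way these ideas are combined to prove the two theorems.

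Section \ref{Background} lists the standard facts that we use. Section \ref{Free} proves Theorem \ref{Introduction.A}, and Section \ref{States} proves Theorem \ref{Introduction.B}. Section \ref{Appendix} is the appendix. An operator algebraist can go directly to Sections \ref{Free} and \ref{States}, which contain the whole argument.

\section{Background: Operator Algebras}\label{Background}

Inner products are linear in the second variable. The spatial tensor product does not depend on the faithful normal representations used to form it. If $\rho$ is a morphism or a normal state, then $\rho\stensor1$ is the unique normal map with $x\otimes n\mapsto\rho(x)\otimes n$. We use the following elementary facts; a general reference is \cite[Chapters III and IV]{Takesaki}.

\begin{enumerate}
\item[(a)] Unital $C^*$-algebras have coproducts: the full free product is the separated completion of the unital algebraic free product in its largest $C^*$-seminorm. A unital $*$-homomorphism from a unital $C^*$-algebra $A$ to a $W^*$-algebra extends uniquely to a morphism on the $W^*$-algebra $A^{**}$.

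\item[(b)] Morphisms preserve the infima of decreasing nets of positive elements. Conversely, a $*$-homomorphism $\alpha$ between $W^*$-algebras is normal if $m_\lambda\downarrow0$ implies $\alpha(m_\lambda)\downarrow0$. The quotient of a $W^*$-algebra by a $w^*$-closed two-sided ideal is a $W^*$-algebra, and is the universal target of morphisms that vanish on the ideal.

\item[(c)] If $\K\neq0$, then each unital normal representation of $\B(\K)$ is unitarily equivalent to one of the form $b\mapsto1\otimes b$ on $\L\otimes\K$. If $\R\subseteq\B(\L)$ is a von Neumann algebra, then the elements of $\R\stensor\B(\K)$ that commute with $1\otimes\B(\K)$ are those of $\R\otimes1$.

\item[(d)] If $\N\subseteq\B(\K)$ is a von Neumann algebra, then a bounded operator on $\ell^2(U)\otimes\K$ is in $\B(\ell^2(U))\stensor\N$ iff all of its matrix entries are in $\N$.
\end{enumerate}

Here are the two classical theorems.

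\begin{theorem}[Commutation theorem]\label{Background.A}
If $\M\subseteq\B(\H)$ and $\N\subseteq\B(\K)$ are von Neumann algebras, then $(\M'\stensor\N')'=\M\stensor\N$.
\end{theorem}

\begin{theorem}[Stinespring \cite{Stinespring}]\label{Background.B}
For each unital completely positive map $\psi:\M\to\B(\K)$, there are a Hilbert space $\H\supseteq\K$ and a unital $*$-homomorphism $\sigma:\M\to\B(\H)$ such that $\psi(m)$ is the compression of $\sigma(m)$ to $\K$ for all $m\in\M$, and $\sigma(\M)\K$ spans a dense subspace of $\H$.
\end{theorem}

If $\psi$ is normal, then so is $\sigma$. Indeed, if $m_\lambda\downarrow0$ and $x=\inf_\lambda\sigma(m_\lambda)$, then $\|x^{1/2}\sigma(a)\zeta\|^2=\lim_\lambda\langle\zeta|\psi(a^*m_\lambda a)\zeta\rangle=0$ for all $a\in\M$ and $\zeta\in\K$, so $x=0$.

If the zero algebra is admitted and $\N=0$, then $\M^{\ast\N}=\CC$ satisfies Theorems \ref{Introduction.A} and \ref{Introduction.B} trivially. In the next two sections, we therefore fix a $W^*$-algebra $\M$ and a von Neumann algebra $\N\subseteq\B(\K)$ with $\K\neq0$.

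\section{Free Exponentials from Free Products}\label{Free}

The condition that an operator belongs to $\N$ can be expressed as a relation, namely that it commutes with $\N'$. We impose this relation on a free product.

\begin{definition}
Let $\Q$ be a $W^*$-algebra. A pair of unital $*$-homomorphisms $\alpha:\M\to\Q$ and $\beta:\B(\K)\to\Q$ is \emph{admissible} if both are normal and $\alpha(\M)$ commutes with $\beta(\N')$.
\end{definition}

\begin{lemma}\label{Free.A}
There is an admissible pair $(\alpha_0,\beta_0)$ into a $W^*$-algebra $\P$ such that every admissible pair is $(\theta\circ\alpha_0,\theta\circ\beta_0)$ for a unique morphism $\theta$ on $\P$.
\end{lemma}

\begin{proof}
Let $A$ be the full free product of the unital $C^*$-algebras $\M$ and $\B(\K)$, with canonical maps $i:\M\to A^{**}$ and $j:\B(\K)\to A^{**}$. By (a), each pair of unital $*$-homomorphisms from $\M$ and $\B(\K)$ to a $W^*$-algebra is $(\theta\circ i,\theta\circ j)$ for a unique morphism $\theta$ on $A^{**}$. By (b), the pair is admissible iff $\theta$ vanishes on all the elements
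$$\inf_\lambda i(m_\lambda),\qquad\inf_\lambda j(b_\lambda),\qquad[i(m),j(n')],$$
where $m_\lambda\downarrow0$ in $\M$, $b_\lambda\downarrow0$ in $\B(\K)$, $m\in\M$ and $n'\in\N'$. Let $\I\subseteq A^{**}$ be the $w^*$-closed two-sided ideal that they generate. Take $\P=A^{**}/\I$, and take for $(\alpha_0,\beta_0)$ the pair that corresponds to the quotient morphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Introduction.A}]
Represent $\P$ as a von Neumann algebra. By (c), we may assume that it acts on $\L\otimes\K$, with $\beta_0(b)=1\otimes b$. Since $\P'$ commutes with $1\otimes\B(\K)$, we have $\P'=\E'\otimes1$ for some von Neumann algebra $\E\subseteq\B(\L)$. The algebra $\alpha_0(\M)$ commutes with both $\E'\otimes1$ and $1\otimes\N'$. Hence, by Theorem \ref{Background.A},
$$\P=\E\stensor\B(\K),\qquad\alpha_0(\M)\subseteq\E\stensor\N.$$
Put $\M^{\ast\N}=\E$ and $\varepsilon=\alpha_0$.

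Let $\pi:\M\to\R\stensor\N$ be a morphism. Together with $b\mapsto1\otimes b$, it forms an admissible pair into $\R\stensor\B(\K)$. So there is exactly one morphism $\theta:\E\stensor\B(\K)\to\R\stensor\B(\K)$ such that
$$\theta\circ\varepsilon=\pi,\qquad\theta(1\otimes b)=1\otimes b\quad(b\in\B(\K)).$$
A morphism $\theta$ satisfies the second equation iff it is $\rho\stensor1$ for a morphism $\rho:\E\to\R$, which is then unique. Indeed, that equation makes $\theta(x\otimes1)$ commute with $1\otimes\B(\K)$, so $\theta(x\otimes1)=\rho(x)\otimes1$ by (c); the converse is clear. Thus there is exactly one morphism $\rho$ with $(\rho\stensor1)\circ\varepsilon=\pi$.

Finally, given two pairs with this property, each maps uniquely to the other, and the composites are identities by uniqueness.
\end{proof}

\section{States from Completely Positive Maps}\label{States}

By the universal property just proved, it is enough to dilate $\psi$ to a morphism into some $\B(\L)\stensor\N$.

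\begin{lemma}\label{States.A}
Let $\psi:\M\to\N$ be a unital normal completely positive map. Then $\psi=(\omega\stensor1)\circ\pi$ for some Hilbert space $\L$, some morphism $\pi:\M\to\B(\L)\stensor\N$, and some vector state $\omega$ on $\B(\L)$.
\end{lemma}

\begin{proof}
Take $\sigma:\M\to\B(\H)$ as in Theorem \ref{Background.B}, and let $p$ be the projection of $\H$ onto $\K$. Extend the operators of $\N$ by zero on $\K^\perp$, so that $\psi(m)=p\sigma(m)p$. Let $\Q\subseteq\B(\H)$ be the von Neumann algebra generated by $\sigma(\M)$ and $\N$. The words $\sigma(m_0)n_1\sigma(m_1)\cdots n_k\sigma(m_k)$ span a $w^*$-dense subspace of $\Q$, and since $n_l=pn_lp$,
$$p\,\sigma(m_0)n_1\sigma(m_1)\cdots n_k\sigma(m_k)\,p=\psi(m_0)n_1\psi(m_1)\cdots n_k\psi(m_k).$$
Therefore $p\Q p=\N$.

Let $U$ be a maximal set of nonzero partial isometries in $\Q p$ that have mutually orthogonal ranges, subject to $p\in U$. The projection $q=1-\sum_{u\in U}uu^*$ is zero. Otherwise, since $\sigma(\M)\K$ spans a dense subspace, some $q\sigma(m)p$ would be nonzero, and the partial isometry in its polar decomposition could be added to $U$. Hence
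$$w:\H\to\ell^2(U)\otimes\K,\qquad w\xi=\sum_{u\in U}e_u\otimes u^*\xi$$
is an isometry. For $x\in\Q$, the $(u,v)$ entry of $wxw^*$ is $u^*xv\in p\Q p=\N$. By (d), $w\Q w^*\subseteq\B(\ell^2(U))\stensor\N$.

Now let $\L=\H\otimes\ell^2(U)$, and define operators on $\H\otimes(\ell^2(U)\otimes\K)=\L\otimes\K$ by
\begin{equation}\label{Dilation}
\pi(m)=1\otimes w\sigma(m)w^*+\sigma(m)\otimes(1-ww^*).
\end{equation}
The two terms are normal $*$-homomorphisms into $\B(\L)\stensor\N$, and they send $1$ to complementary projections, so $\pi$ is a morphism. The $(p,p)$ entry of $w\sigma(m)w^*$ is $\psi(m)$, and the $(p,p)$ entry of $1-ww^*$ is $0$. Thus $(\omega\stensor1)\circ\pi=\psi$, where $\omega$ is the state of the vector $\eta\otimes e_p$ for any unit vector $\eta\in\H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Introduction.B}]
Take $\pi$ and $\omega$ as in Lemma \ref{States.A}. By Theorem \ref{Introduction.A}, $\pi=(\rho\stensor1)\circ\varepsilon$ for a morphism $\rho:\M^{\ast\N}\to\B(\L)$. The normal state $\mu=\omega\circ\rho$ then satisfies $(\mu\stensor1)\circ\varepsilon=(\omega\stensor1)\circ\pi=\psi$.
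\end{proof}

\section{Appendix: The Commutation Theorem}\label{Appendix}

We first explain why any proof of Theorem \ref{Introduction.A} must use or reprove Theorem \ref{Background.A}. Let $\S\subseteq\B(\L)$ and $\N\subseteq\B(\K)$ be von Neumann algebras, and put $\M=(\S'\stensor\N')'$. By (d), $\M\subseteq\B(\L)\stensor\N$, and Theorem \ref{Introduction.A} writes this inclusion as $(\rho\stensor1)\circ\varepsilon$. For each unitary $u\in\S'$, the morphism $u\rho(\cdot)u^*$ yields the same inclusion, and so equals $\rho$. Hence $\rho$ takes values in $\S$, and $\M\subseteq\S\stensor\N$.

We now prove Theorem \ref{Background.A}, following Rieffel and Van Daele \cite{RvD}; the proof uses nothing from Sections \ref{Free} and \ref{States}. Write $\M_h$ for the self-adjoint part of $\M$. For a real subspace $X$ of a Hilbert space, write $X^\perp$ for its complement with respect to $\operatorname{Re}\langle\cdot|\cdot\rangle$. Note that $\langle c\xi|d\xi\rangle$ is real whenever $c$ and $d$ are commuting self-adjoint operators.

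\begin{lemma}\label{Appendix.A}
Let $\M\subseteq\B(\H)$ be a von Neumann algebra, and let $\xi\in\H$. Regard $X=\overline{\M_h\xi}$ as a real subspace of $\H_0=\overline{\M\xi}$. Then $X^\perp\subseteq\overline{i\M'_h\xi}$.
\end{lemma}

\begin{proof}
Let $e\in\M'$ be the projection onto $\H_0$. For $a'\in\M'_h$, the vector $iea'\xi=iea'e\xi$ lies in both $X^\perp$ and $i\M'_h\xi$. It therefore suffices to show that any $\zeta\in X^\perp$ that is real-orthogonal to all these vectors is zero. Extended linearly from self-adjoint elements, the orthogonality relations for $\zeta$ read
$$\langle\zeta|a\xi\rangle=-\langle\xi|a\zeta\rangle\quad(a\in\M),\qquad\langle\zeta|a'\xi\rangle=\langle\xi|a'\zeta\rangle\quad(a'\in\M').$$
The projection of $\H\oplus\H$ onto the closure of $\{(a\xi,a\zeta):a\in\M\}$ has entries in $\M'$. Let $(g,r)$ be its first row, so $0\leq g\leq1$. This projection fixes $(\xi,\zeta)$, and by the first relation it annihilates $(\zeta,\xi)$. Thus $g\xi+r\zeta=\xi$ and $g\zeta+r\xi=0$. By the second relation,
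$$0\leq\langle\xi|(1-g)\xi\rangle=\langle\xi|r\zeta\rangle=\langle\zeta|r\xi\rangle=-\langle\zeta|g\zeta\rangle\leq0.$$
So $g\xi=\xi$ and $g\zeta=0$. Since $g\in\M'$, it fixes all of $\H_0$, whence $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Background.A}]
Clearly $\M\stensor\N\subseteq(\M'\stensor\N')'$. For the converse, it suffices to show that self-adjoint operators $x\in(\M'\stensor\N')'$ and $y\in(\M\stensor\N)'$ commute. Fix $\xi\in\H$ and $\eta\in\K$, and put $\Omega=\xi\otimes\eta$. Define $X\subseteq\H_0$ as in Lemma \ref{Appendix.A}, and define $Y\subseteq\K_0$ likewise from $\N$ and $\eta$. Let $Z\subseteq\H_0\otimes\K_0$ be the closed real span of $(\M_h\otimes\N_h)\Omega$. We claim that $x\Omega\in Z$.

The projection onto $\H_0\otimes\K_0$ commutes with $x$, so $x\Omega\in\H_0\otimes\K_0$. Let $\vartheta$ be the component of $x\Omega$ in $Z^\perp$. For $a'\in\M'_h$ and $b'\in\N'_h$, the functional $\langle a'\xi\otimes b'\eta|\cdot\rangle$ is real at $x\Omega$ and on $Z$, and hence at $\vartheta$. Define bounded conjugate-linear maps $t:\H_0\to\K_0$ and $t^*:\K_0\to\H_0$ by
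$$\langle\beta|t\alpha\rangle=\langle\alpha\otimes\beta|\vartheta\rangle=\langle\alpha|t^*\beta\rangle.$$
This quantity is purely imaginary for $(\alpha,\beta)\in X\times Y$, and by Lemma \ref{Appendix.A} it is real for $(\alpha,\beta)\in X^\perp\times Y^\perp$. Therefore $tX\subseteq Y^\perp$ and $t^*Y^\perp\subseteq iX$.

The positive linear operator $s=t^*t$ thus satisfies $sX\subseteq iX$, and so $s^2X\subseteq X$. Since $s$ is a norm limit of real polynomials in $s^2$, we get $sX\subseteq X\cap iX$. But $t(X\cap iX)$ is a complex subspace of $Y^\perp$, so it is orthogonal to the dense subspace $Y+iY$ of $\K_0$, and is zero. Hence $s^2$ vanishes on $X$, and so on $\H_0$. It follows that $t=0$ and $\vartheta=0$, which proves the claim.

The functional $\langle y\Omega|\cdot\rangle$ is real on $Z$. So $\langle y\Omega|x\Omega\rangle$ is real, that is, $\langle\xi\otimes\eta|(xy-yx)(\xi\otimes\eta)\rangle=0$. Polarizing in $\xi$ and then in $\eta$ gives $xy=yx$.
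\end{proof}

\end{document}
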